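\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fb}{{\overline{F}}}
\newcommand{\Fs}{F_{\mathrm{sep}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\title[Descent of positive and Carnot gradings]{Descent of positive and Carnot gradings\\ in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, the existence of a positive grading, or of a Carnot grading, on a finite-dimensional algebra is unaffected by extension of scalars. We solve the corresponding problem in characteristic $p$: either property descends along a field extension, for all algebras, if and only if the extension is separable. Along arbitrary extensions, Carnot gradings descend in nilpotency class at most $p+1$, and positive gradings descend in dimension at most $p+1$. Both bounds are sharp over every imperfect field.
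\end{abstract}

\maketitle

\section{Introduction}

Throughout, an \emph{algebra} is a finite-dimensional vector space $A$ over a field $F$ with a bilinear product. We write $A^n$ for the span of all products of at least $n$ factors, and say that $A$ has \emph{class} $c$ if $A^c\neq 0=A^{c+1}$. For a field extension $K/F$, we put $A_K=A\otimes_F K$.

\begin{df}
A grading $A=\bigoplus_{i\in\ZZ}A_i$ is \emph{positive} if $A_i=0$ for all $i\le 0$. It is a \emph{Carnot grading} if, in addition, $A_1$ generates $A$.
\end{df}

An algebra with a positive grading is nilpotent. Such a grading is Carnot precisely when $\dim A_1=\dim A/A^2$.

\begin{df}
We say that positive gradings \emph{descend} along $K/F$ for $A$ if the existence of a positive grading on $A_K$ implies the existence of one on $A$. Descent of Carnot gradings is defined in the same way.
\end{df}

The problem of descent came from geometry, where positive gradings on rational Lie algebras govern expanding maps of nilmanifolds. Cornulier \cite{Co} proved that both kinds of gradings descend in characteristic $0$. For positive gradings on rational Lie algebras this was shown independently by Der\'e \cite{De}. Their method uses a maximal torus of the automorphism group that is defined over the ground field, and it carries over to perfect fields. It does not apply to an imperfect field, such as a local or global function field, because the automorphism group scheme need not be smooth. As far as we know, this case has remained open.

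Here we solve the problem for all fields of characteristic $p>0$. Theorem \ref{main_sep} states that either kind of grading descends along $K/F$ for all algebras exactly when $K/F$ is separable, and that every failure of separability is detected by a Lie algebra. Theorem \ref{main_bounds} determines where descent first fails: in class $p+2$ for Carnot gradings, and in class $3$ and in dimension $p+2$ for positive gradings. By Theorem \ref{main_field}, any finite purely inseparable extension is the smallest field over which some Lie algebra of class $3$ has a positive grading. We do not determine the least dimension of a \emph{Lie} algebra for which descent fails. For $p\ge 5$ we show that it lies between $p+2$ and $p+5$.

Our approach is to regard gradings as points of a scheme on which the automorphism group scheme acts. This scheme is smooth at a given grading as soon as the homogeneous derivations of nonzero degree are tangent to the reduced automorphism group, and smoothness yields descent. The examples come from derivations whose truncated exponentials fail to be automorphisms by a term involving the $p$-th power of the parameter.

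Section \ref{s_alg} introduces four families of algebras. Section \ref{s_scheme} contains the facts on tori and on the scheme of gradings from which the affirmative results follow. In Section \ref{s_pos} we decide which members of the four families have positive gradings, and deduce the main theorems.

\section{Four families of nilpotent algebras}\label{s_alg}

From now on, $F$ has characteristic $p>0$. For an element $s$ of a commutative $F$-algebra $E$, put
\[
e_s(X)=\sum_{i=0}^{p-1}\frac{s^iX^i}{i!}.
\]
The following is a special case of the familiar formula for the $p$-curvature of a first order equation.

\begin{lemma}\label{ode}
The following hold in $E[X]/(X^p)$.
\begin{enumerate}
\item[1)] $e_s(X)e_s(-X)=1$ and $e_s'=(s+s^pX^{p-1})e_s$.
\item[2)] If $a\in E$ and $g'=(s+aX^{p-1})g$ for some invertible $g$, then $a=s^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The first identity is the binomial theorem. The second follows from $e_s'=se_s-s^pX^{p-1}/(p-1)!$ and $(p-1)!=-1$.

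2) We may assume $g(0)=1$. Comparing the coefficients of $X^k$ for $k<p-1$ gives $g=e_s$, and then 1) gives $a=s^p$.
\end{proof}

In the definitions below, the brackets that are not listed and do not follow from skew-symmetry are zero.

\begin{df}\label{dfL}
Let $E/F$ be a finite field extension and let $a\in E$. Put
\[
M=E[u]/(u^p),\qquad M'=E[v]/(v^p),\qquad Z=E[z]/(z^2).
\]
Setting $z=u+v$, we have
\[
P:=E[u,v]/(u^p,v^p,(u+v)^2)=Z[u]/(u^p).
\]
Let $\rho:P\to Z$ be the coefficient of $u^{p-1}$, and let $\omega=1+azu^{p-1}$. Define $L(E,a)=FD\oplus M\oplus M'\oplus Z$, where
\[
[f,g]=\rho(\omega f(u)g(v))\quad\mbox{for }f\in M,\ g\in M',
\]
and $\ad D$ acts on $M$, $M'$, $Z$ as multiplication by $u$, $v$, $z$, respectively.
\end{df}

Since $\rho$ is $Z$-linear, $\ad D$ is a derivation of the Lie algebra $M\oplus M'\oplus Z$, which has class $2$. Hence $L(E,a)$ is a Lie algebra over $F$.

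\begin{lemma}\label{Lgraded}
If $a\in E^p$, then $L(E,a)$ has a Carnot grading and has class $p+2$.
\end{lemma}

\begin{proof}
For $a=0$, give $D$ degree $1$, give $Eu^i$ and $Ev^i$ degree $i+1$, and give $Ez^j$ degree $p+1+j$. This is a Carnot grading with top degree $p+2$. Now let $a=s^p$. In $P$ we have
\begin{equation}\label{taylor}
g(v)=g(-u)+zg'(-u)\quad\mbox{for all }g\in M'.
\end{equation}
By Lemma \ref{ode}, $e_s(u)e_s(v)=1+z(s+s^pu^{p-1})=(1+sz)\omega$. Therefore the map that fixes $D$ and multiplies $M$, $M'$, $Z$ by $e_s(u)$, $e_s(v)$, $1+sz$ is an isomorphism $L(E,a)\to L(E,0)$.
\end{proof}

For $p\ge5$ one can dispense with $M'$, at the cost of enlarging $Z$.

\begin{df}\label{dfN}
Let $p\ge5$ and $a\in F$. Put $M=F[u]/(u^p)$ and $Z=F[z]/(z^4)$. Setting $z=u+v$ and $w=u-v$, consider
\[
Q:=F[u,v]/(z^4,w^{p-1})=Z[w]/(w^{p-1}),
\]
in which $u^p=v^p=0$. Let $\rho:Q\to Z$ be the coefficient of $w^{p-2}$, and let $\omega=1+az^3w^{p-3}$. Define $N(a)=FD\oplus M\oplus Z$, where
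\[
[f,g]=\rho(\omega f(u)g(v))\quad\mbox{for }f,g\in M,
\]
and $\ad D$ acts on $M$ and $Z$ as multiplication by $u$ and $z$.
\end{df}

Interchanging $u$ and $v$ fixes $\omega$ and changes the sign of $\rho$. So the bracket is alternating, and $N(a)$ is a Lie algebra of dimension $p+5$.

\begin{lemma}\label{Ngraded}
For $s\in F$, we have in $Q$
\begin{equation}\label{third}
e_s(u)e_s(v)=e_s(z)\left(1+\tfrac13s^pz^3w^{p-3}\right).
\end{equation}
If $a\in F^p$, then $N(a)$ has a Carnot grading.
\end{lemma}

\begin{proof}
The two sides of (\ref{third}) agree in degrees less than $p$. Both are even in $w$, and the only nonzero monomial of $Q$ that is even in $w$ and has degree at least $p$ is $z^3w^{p-3}$. The degree $p$ part of the left side is $s^p$ times the reduction modulo $p$ of $(z^p-u^p-v^p)/p!$. In this polynomial, the coefficient of $z^3w^{p-3}$ is $-2^{1-p}/(3!\,(p-3)!)\equiv 1/3$. This proves (\ref{third}).

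If $a\in F^p$, write $a=s^p/3$. Multiplying $M$ by $e_s(u)$ and $Z$ by $e_s(z)$ gives an isomorphism $N(a)\to N(0)$. The latter algebra has the Carnot grading $\deg D=1$, $\deg u^i=i+1$, $\deg z^j=p+j$.
\end{proof}

\begin{df}\label{dfH}
Let $B$ be a unital commutative associative algebra, and let $0\neq\ell\in B$ satisfy $\ell^2=0$. Define $H(B,\ell)=FD\oplus Bx\oplus By\oplus Bz$, where $Bx$, $By$, $Bz$ are copies of $B$ and
\[
[bx,cy]=bcz,\qquad [D,by]=\ell by,\qquad [D,bz]=\ell bz\qquad(b,c\in B).
\]
\end{df}

This is a Lie algebra of class $3$, since its square is $\ell By\oplus Bz$ and its cube $\ell Bz$ is nonzero and central.

\begin{df}\label{dfA}
Let $a\in F$. For odd $p$, let $A(a)$ be the space $F[u]/(u^{p+2})$ with the product
\[
f\circ g=u^2(f_1g-f_0g')+af_0g_0u^{p+1},
\]
where $f_i$ is the coefficient of $u^i$ in $f$. For $p=2$, let $A(a)$ be the commutative algebra with basis $y_1,\ldots,y_4$ in which
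\[
y_1\circ y_1=ay_4,\qquad y_2\circ y_2=y_4,\qquad y_1\circ y_2=y_3,\qquad y_1\circ y_3=y_4,
\]
and the other products of basis elements are zero. In both cases $\dim A(a)=p+2$.
\end{df}

\begin{lemma}\label{Agraded}
If $a\in F^p$, then $A(a)$ has a positive grading.
\end{lemma}

\begin{proof}
Let $a=s^p$. For $p=2$, assign the degrees $1,2,3,4$ to $y_1+sy_2$, $y_2$, $y_3+sy_4$, $y_4$. For odd $p$, the algebra $A(0)$ is graded by $\deg u^i=i+1$. Writing $e=e_s(u)$ and using Lemma \ref{ode}, we compute in $A(a)$:
\begin{align*}
(ef)\circ(eg)&=u^2\bigl((f_1+sf_0)eg-f_0(se+s^pu^{p-1})g-f_0eg'\bigr)+af_0g_0u^{p+1}\\
&=e\,u^2(f_1g-f_0g').
\end{align*}
Thus $f\mapsto ef$ is an isomorphism $A(0)\to A(a)$.
\end{proof}

\section{Tori and the scheme of gradings}\label{s_scheme}

A $\ZZ^r$-grading on $A$ amounts to a morphism from the split torus $\mathbf{G}_m^r$ to the automorphism group scheme $\AAut(A)$; see \cite[Chapter 1]{EK}. Let $\Fs\subset\Fb$ be a separable and an algebraic closure of $F$. We denote by $\Aut(A_\Fb)$ the automorphism group of $A_\Fb$, regarded as a reduced algebraic group.

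We use the following facts on linear algebraic groups over an arbitrary field.
\begin{enumerate}
\item[A)] The subgroup generated by finitely many $F$-tori is smooth, connected and defined over $F$ \cite[2.2]{Bo}.
\item[B)] A smooth connected affine $F$-group $G$ has a maximal torus defined over $F$. It splits over $\Fs$, and all maximal tori of $G_\Fb$ are conjugate to it \cite[18.2, 8.11, 11.3]{Bo}.
\item[C)] The maximal split $F$-tori of such a group are conjugate under $G(F)$ \cite[Theorem C.2.3]{CGP}.
\end{enumerate}

\begin{lemma}\label{compatible}
Let $\Gamma$ be a $\ZZ^r$-grading on $A$. If $A$ has a positive grading, then it has one for which all components of $\Gamma$ are graded subspaces.
\end{lemma}

\begin{proof}
The two gradings define split tori $S$ and $S'$ of automorphisms. By A), they generate a smooth connected group $G$. By C), some $G(F)$-conjugate of $S'$ lies in a maximal split torus containing $S$, and so commutes with $S$.
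\end{proof}

The \emph{type} of a $\ZZ$-grading is the sequence $\mathbf{n}=(\dim A_i)_{i\in\ZZ}$. Whether a grading is positive, or Carnot, depends only on its type. A grading of type $\mathbf{n}$ is the same as a family of orthogonal projections $\pi_i$, of the given ranks and with sum $1$, such that
\[
\pi_k(\pi_i(x)\pi_j(y))=0\quad\mbox{whenever }k\neq i+j.
\]
These conditions define an affine $F$-scheme $X_{\mathbf{n}}$ of finite type, whose $K$-points are the gradings of type $\mathbf{n}$ on $A_K$.

The next proposition is the argument of \cite{Co,De}, applied to a suitable smooth subgroup of $\AAut(A)$.

\begin{prop}\label{separable}
If $K/F$ is separable, then positive gradings and Carnot gradings descend along $K/F$ for every algebra $A$.
\end{prop}

\begin{proof}
A grading on $A_K$ determines a point of $X_{\mathbf{n}}$ whose residue field is separable over $F$. The closure of this point is geometrically reduced, so it has an $\Fs$-point. Hence there is a grading of type $\mathbf{n}$ over a finite Galois extension of $F$. The Galois conjugates of its torus generate a smooth connected group of automorphisms, which descends to $F$. By B), this group has an $F$-torus $T$ with a cocharacter $\lambda$, defined over $\Fs$, that gives a grading of type $\mathbf{n}$.

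The finitely many Galois conjugates of $\lambda$ are cocharacters of $T$ and give gradings of the same type. If the type is positive, their product gives a positive grading defined over $F$.

Suppose the type is Carnot. Any two conjugates define a $\ZZ^2$-grading in which $A/A^2$ has degree $(1,1)$. Since $A$ is nilpotent, it is generated by its component of degree $(1,1)$. So the two conjugates coincide, and $\lambda$ is defined over $F$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose $A_\Fb$ has a positive (respectively, Carnot) grading for which every homogeneous derivation of nonzero degree lies in the Lie algebra of $\Aut(A_\Fb)$. Then $A$ has a positive (respectively, Carnot) grading.
\end{theorem}

\begin{proof}
Let $\xi\in X_{\mathbf{n}}(\Fb)$ be the given grading. Every lift of the underlying vector space decomposition to $\Fb[\varepsilon]/(\varepsilon^2)$ is obtained by applying $1+\varepsilon D$, for a unique $D\in\End(A_\Fb)$ whose component of degree $0$ vanishes. The lift is an algebra grading if and only if the bilinear map
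\[
(x,y)\mapsto D(x)y+xD(y)-D(xy)
\]
has degree $0$, that is, if and only if each homogeneous component of $D$ is a derivation. Thus the tangent space of $X_{\mathbf{n}}$ at $\xi$ is $\bigoplus_{d\neq0}\Der(A_\Fb)_d$.

By hypothesis, the orbit of $\xi$ under $\Aut(A_\Fb)$ has the same tangent space. The orbit is smooth, so the dimension of $X_{\mathbf{n}}$ at $\xi$ is at least that of its tangent space. Hence $X_{\mathbf{n}}$ is smooth at $\xi$. The smooth locus of $X_{\mathbf{n}}$ is therefore nonempty, and so it has an $\Fs$-point. Proposition \ref{separable} completes the proof.
\end{proof}

For a nilpotent operator $D$ and $t\in\Fb$, the operator $e_t(D)$ is invertible. If $D$ is a derivation, then the Leibniz rule gives the well-known identity (see e.g.\ \cite{Ma})
\begin{equation}\label{defect}
e_t(D)x\cdot e_t(D)y-e_t(D)(xy)=\sum_{\substack{i,j<p\\ i+j\ge p}}\frac{t^{i+j}}{i!\,j!}\,D^ix\cdot D^jy.
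\end{equation}
The same identity holds for any bilinear map $U\times V\to W$ for which $D$ satisfies the Leibniz rule. If the right side of (\ref{defect}) vanishes identically on $A_\Fb$, then $t\mapsto e_t(D)$ is a curve in $\Aut(A_\Fb)$ with tangent vector $D$.

\begin{prop}\label{integrable}
Let $A$ be a positively graded algebra over $\Fb$, and let $D$ be a derivation of degree $d\neq0$. Then $D$ lies in the Lie algebra of $\Aut(A)$ in each of the following cases:
\begin{enumerate}
\item[1)] the grading is Carnot and $A$ has class at most $p+1$;
\item[2)] $\dim A\le p+1$.
\end{enumerate}
\end{prop}

\begin{proof}
1) If $d<0$, then $D$ kills $A_1$, so $D=0$. If $d>0$, then the right side of (\ref{defect}) lies in $\bigoplus_{i\ge p+2}A_i=A^{p+2}=0$.

2) Write $A$ as a direct sum of cyclic $\Fb[D]$-modules with homogeneous generators, which we call blocks. The product is a sum of components $\mu:U\times V\to W$, where $U,V,W$ are blocks. Each $\mu$ has degree $0$ and satisfies the Leibniz rule. It suffices to show that each $\mu$ is equivariant under $e_t(D)$.

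\medskip
\textbf{Case 1}: $U\neq V$. Then $\dim U+\dim V\le p+1$. For $x\in U$, $y\in V$ and $i+j\ge p$, one of $D^ix$, $D^jy$ is zero. So the right side of (\ref{defect}) vanishes.

\medskip
\textbf{Case 2}: $U=V\neq W$. There are at least two blocks, so $D^p=0$ and $e_t(D)^{-1}=e_t(-D)$. Let $D$ act on dual spaces by minus its transpose. Then $e_t(D)$ acts on them by its inverse transpose. Regard $\mu$ as a bilinear map $U\times W^*\to U^*$. It satisfies the Leibniz rule, and $\dim U+\dim W^*\le p+1$. By the argument of Case 1 it is equivariant, and hence so is $\mu$.

\medskip
\textbf{Case 3}: $U=V=W$. Let $x_0$ be a homogeneous generator of $U$, of degree $m>0$. If $d>0$, then the degrees in $U$ are at most $m+pd$. The terms on the right of (\ref{defect}) have degree at least $2m+pd$, so they vanish. If $d<0$, then $m$ is the top degree of $U$, so $\mu(U,x_0)=0$. The relation $\mu(x,Dy)=D\mu(x,y)-\mu(Dx,y)$ now gives $\mu(U,D^jx_0)=0$ for all $j$. Thus $\mu=0$.
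\end{proof}

\section{Positive gradings}\label{s_pos}

We begin with the converses of Lemmas \ref{Lgraded}, \ref{Ngraded} and \ref{Agraded}. Each proof uses the notation of the corresponding definition.

\begin{prop}\label{Lconverse}
If the $F$-algebra $L(E,a)$ has a positive grading, then $a\in E^p$.
\end{prop}

\begin{proof}
The spaces $FD$, $M$, $M'$, $Z$ form a $\ZZ^2$-grading, with degrees $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. By Lemma \ref{compatible}, we may assume that they are graded subspaces for the positive grading. Then $D$ is homogeneous of some degree $d>0$, and $uM$, $vM'$, $zZ$ are graded. The map
\[
M/uM\times M'/vM'\to Z/zZ,\qquad (f,g)\mapsto[(\ad D)^{p-1}f,g],
\]
has degree $(p-1)d$, and it is the multiplication of the field $E$. So any nonzero homogeneous $f\in M/uM$ defines a bijection $M'/vM'\to Z/zZ$ that shifts degrees by $\deg f+(p-1)d$. Comparing lowest degrees, we see that $\deg f$ does not depend on $f$. Thus $M/uM$ is concentrated in a single degree $m$. Similarly, $M'/vM'$ is concentrated in a single degree $m'$. It follows that all degrees in $Z$ are at least $m+m'+(p-1)d$.

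Pick homogeneous elements $f\in M\setminus uM$ and $g\in M'\setminus vM'$, and put $\theta=\omega f(u)g(v)\in P$. For $0\le i<p-1$, the element $\rho(u^i\theta)=[(\ad D)^if,g]$ has degree $m+m'+id$, so it is zero. This means that $\theta\in Z$. As $\theta$ is invertible, $\theta=c(1+sz)$ with $c\in E^\times$ and $s\in E$. By (\ref{taylor}),
\[
\theta=f(u)g(-u)\left(1+z\left(\frac{g'(-u)}{g(-u)}+au^{p-1}\right)\right).
\]
Hence $g'(X)=(s-aX^{p-1})g(X)$ in $E[X]/(X^p)$. Lemma \ref{ode} gives $a=(-s)^p$.
\end{proof}

\begin{prop}\label{Nconverse}
If $N(a)$ has a positive grading, then $a\in F^p$.
\end{prop}

\begin{proof}
Apply Lemma \ref{compatible} to the grading in which $FD$, $M$, $Z$ have degrees $0$, $1$, $2$. We may then assume that $M$ and $Z$ are graded and that $D$ has degree $d>0$. Pick a homogeneous $f\in M$ with $f(0)=1$, say of degree $m$, and put $\theta=\omega f(u)f(v)\in Q$.

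Since $\rho(u^iv^j\theta)=[(\ad D)^if,(\ad D)^jf]$, the element $\rho(w^n\theta)$ is homogeneous of degree $2m+nd$. For $n=p-2$ it is invertible in $Z$, so it generates $Z$ under $\ad D$. Hence all degrees in $Z$ are at least $2m+(p-2)d$, and $\rho(w^n\theta)=0$ for $n<p-2$. In other words, $\theta\in Z$.

Let $s=f'(0)$ and write $f=e_sh$, so that $h\equiv1\pmod{u^2}$. By (\ref{third}),
\begin{equation}\label{inZ}
\left(1+(a+\tfrac13s^p)z^3w^{p-3}\right)h(u)h(v)\in Z.
\end{equation}
Suppose $h=1+cu^k+\cdots$ with $c\ne0$ and $2\le k<p$. The part of degree $k$ in (\ref{inZ}) is
\[
c(u^k+v^k)=2^{1-k}c\sum_{j\ \mathrm{even}}\binom kj z^{k-j}w^j.
\]
This involves $zw^{k-1}$ if $k$ is odd, $w^k$ if $k$ is even and $k<p-1$, and $z^2w^{p-3}$ if $k=p-1$. In each case it lies outside $Z$, a contradiction. So $h=1$, and (\ref{inZ}) gives $a=-s^p/3\in F^p$.
\end{proof}

\begin{prop}\label{Aconverse}
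If $A=A(a)$ has a positive grading, then $a\in F^p$.
\end{prop}

\begin{proof}
First we check that $f\circ f\in A^3$ for all $f\in A$. For $p=2$ we have $A^2=Fy_3\oplus Fy_4$ and $A^3=Fy_4$, and the square of $\sum c_iy_i$ is $(ac_1^2+c_2^2)y_4$. For odd $p$, the equations $u\circ g=u^2g$ and $1\circ u^2=-2u^3$ show that $A^2=(u^2)$ and $A^3\supset(u^3)$. Also, the coefficient of $u^2$ in $f\circ f$ is zero.

Let $f\neq0$ be homogeneous of the lowest degree $d$ that occurs in $A$. All degrees in $A^n$ are at least $nd$. Hence $f\notin A^2$ and $f\circ f=0$. For $p=2$, this says that $a$ is a square. For odd $p$ we must have $f_0\neq0$, since otherwise $f_1\neq0$ and $f\circ f=f_1u^2f\neq0$. Scaling so that $f_0=1$, we obtain $f'\equiv(f_1+au^{p-1})f\pmod{u^p}$. By Lemma \ref{ode}, $a=f_1^p$.
\end{proof}

\begin{prop}\label{Hcriterion}
The Lie algebra $H(B,\ell)$ has a positive grading if and only if $B$ has a $\ZZ$-grading in which $\ell$ is homogeneous of positive degree.
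\end{prop}

\begin{proof}
Given such a grading on $B$, put $\deg D=\deg\ell$. For homogeneous $b\in B$, put $\deg bx=\deg by=\deg b+n$ and $\deg bz=\deg b+2n$. This grading is positive when $n$ is large.

Conversely, suppose there is a positive grading. By Lemma \ref{compatible}, we may assume that $FD$, $Bx$, $By$, $Bz$ are graded subspaces. Let $C$ be the set of those $\gamma\in\End_F(Bz)$ for which there exists $\alpha\in\End_F(Bx)$ with
\[
\gamma[bx,cy]=[\alpha(bx),cy]\quad\mbox{for all }b,c\in B.
\]
The bracket has degree $0$, so $C$ is a graded subspace of $\End_F(Bz)$. Taking $b=1$, we see that $C$ consists exactly of the multiplications by elements of $B$. Thus $B\cong C$ is a graded algebra. The element $\ell$ corresponds to the restriction of $\ad D$, which has positive degree.
\end{proof}

\begin{lemma}\label{local}
Let $B$ be a local commutative associative algebra whose maximal ideal $\mathfrak m$ is generated by $X^q-b$, where $X\in B$, $b\in F$, and $q>1$ is a power of $p$. Then every $\ZZ$-grading on $B$ is trivial.
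\end{lemma}

\begin{proof}
Homogeneous elements of nonzero degree are nilpotent, so $B=B_0+\mathfrak m$. Choose $X_0\in B_0$ with $X-X_0\in\mathfrak m$. The element $\pi=X_0^q-b\in B_0$ is congruent to $X^q-b$ modulo $\mathfrak m^2$, so it generates $\mathfrak m$. Hence $B=B_0+\pi B$. Since $\pi$ is nilpotent, $B=B_0$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{main_sep}
For an extension $K/F$ of fields of characteristic $p>0$, the following conditions are equivalent:
\begin{enumerate}
\item[1)] $K/F$ is separable;
\item[2)] positive gradings descend along $K/F$ for all algebras;
\item[3)] Carnot gradings descend along $K/F$ for all algebras;
\item[4)] positive gradings descend along $K/F$ for all Lie algebras of class $3$;
\item[5)] every Lie algebra of class $p+2$ over $F$ that has a Carnot grading over $K$ has a positive grading over $F$.
\end{enumerate}
\end{theorem}

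\begin{proof}
By Proposition \ref{separable}, 1) implies 2) and 3). These imply 4) and 5), respectively. Suppose that $K/F$ is not separable. We show that 4) and 5) both fail.

By Mac Lane's criterion \cite[\S26]{Mat}, the ring $F^{1/p}\otimes_FK$ is not reduced. So there is a chain $F=E_0\subset\cdots\subset E_n$, with $E_{i+1}=E_i(a_i^{1/p})$ and $a_i\in F\setminus E_i^p$, such that $E_n\otimes K$ is not a field. Take the least $i$ for which $E_{i+1}\otimes K$ is not a field, and put $E=E_i$ and $a=a_i$. Then $E_K$ is a field over which $X^p-a$ is reducible. Thus $a\notin E^p$, while $a=s^p$ for some $s\in E_K$.

By Lemma \ref{Lgraded}, the $K$-algebra $L(E,a)_K=L(E_K,a)$ has a Carnot grading and has class $p+2$. By Proposition \ref{Lconverse}, $L(E,a)$ has no positive grading. So 5) fails.

Next, let $B=E[X]/((X^p-a)^2)$ and $\ell=X^p-a$. By Lemma \ref{local} and Proposition \ref{Hcriterion}, $H(B,\ell)$ has no positive grading. On the other hand, $B_K=E_K[Y]/(Y^{2p})$ and $\ell=Y^p$, where $Y=X-s$. Taking $\deg Y=1$, we see that $H(B,\ell)_K$ has a positive grading. So 4) fails.
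\end{proof}

\begin{theorem}\label{main_bounds}
Let $F$ be a field of characteristic $p>0$. Along every extension of $F$,
\begin{enumerate}
\item[1)] Carnot gradings descend for algebras of class at most $p+1$;
\item[2)] positive gradings descend for algebras of class at most $2$;
\item[3)] positive gradings descend for algebras of dimension at most $p+1$.
\end{enumerate}
If $a\in F\setminus F^p$, then along $F(a^{1/p})/F$ these statements fail, respectively, for a Lie algebra of class $p+2$, for a Lie algebra of class $3$, and for an algebra of dimension $p+2$. Moreover, both kinds of gradings fail to descend for a Lie algebra of dimension $2p+3$ and, if $p\ge5$, for one of dimension $p+5$.
\end{theorem}

\begin{proof}
If $X_{\mathbf{n}}$ has a point over some extension of $F$, then it has one over $\Fb$. So 1) and 3) follow from Theorem \ref{criterion} and Proposition \ref{integrable}. For 2), place $A^2$ in degree $2$ and any complement of it in degree $1$.

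The two Lie algebras in the proof of Theorem \ref{main_sep}, with $E=F$, show that 1) and 2) are sharp. The first of them has dimension $2p+3$. The remaining examples are $A(a)$, by Lemma \ref{Agraded} and Proposition \ref{Aconverse}, and $N(a)$, by Lemma \ref{Ngraded} and Proposition \ref{Nconverse}.
\end{proof}

\begin{theorem}\label{main_field}
Let $E/F$ be a finite purely inseparable extension. There is a Lie algebra $H$ of class $3$ over $F$ such that, for any extension $K/F$, the algebra $H_K$ has a positive grading if and only if $E$ embeds in $K$ over $F$.
\end{theorem}

\begin{proof}
Write $E=F(\theta_1,\ldots,\theta_m)$ with $m\ge1$, and choose a power $q$ of $p$ such that $a_i:=\theta_i^q\in F$ for all $i$. Put
\[
B^{(i)}=F[X]/((X^q-a_i)^2),\qquad \ell_i=X^q-a_i\in B^{(i)}.
\]
Let $B=\prod_iB^{(i)}$, $\ell=(\ell_1,\ldots,\ell_m)$ and $H=H(B,\ell)$.

If all $\theta_i$ lie in $K$, grade $B^{(i)}_K$ by $\deg(X-\theta_i)=1$. Then $\ell$ has degree $q$, and Proposition \ref{Hcriterion} gives a positive grading on $H_K$.

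Conversely, suppose $H_K$ has a positive grading. Then $B_K$ has a grading in which $\ell$ is homogeneous of degree $d>0$. The component of degree $0$ maps onto the quotient of $B_K$ by its nilradical, so it contains all idempotents. Hence each factor $B^{(i)}_K$ is graded, and its grading is nontrivial because $\ell_i$ has degree $d$. This factor is local. Its maximal ideal is generated by the irreducible factor $X^{q_i}-b_i$ of $X^q-a_i$ over $K$, where $q_i$ is a power of $p$. By Lemma \ref{local}, $q_i=1$. So every $a_i$ is a $q$-th power in $K$, and $E$ embeds in $K$.
\end{proof}

\end{document}
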